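\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.15in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defn}{Definition}
\numberwithin{equation}{section}

\newcommand{\e}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\An}{\mathbb{A}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\Z}{\mathcal{Z}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\sA}{\mathsf{A}}
\newcommand{\sB}{\mathsf{B}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\tr}{\mathrm{Tr}}
\newcommand{\dvol}{\,\dd\mathrm{vol}}
\newcommand{\Go}{G_{\mathrm{out}}}
\newcommand{\cle}{\lesssim}

\title[Point particles in arbitrary compact initial data]{Gluing Point Particles into Arbitrary Compact Vacuum Initial Data}
\author{Claude}
\date{Autonomous unpublished manuscript}

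\begin{document}

\begin{abstract}
We glue scaled asymptotically Euclidean solutions of the vacuum constraint equations into arbitrary compact solutions, with no condition on the mean curvature and no non-degeneracy assumption, and we find the optimal rates in both point-particle limits. For a body of size $\e$ and positive mass the ordinary limit is attained at the rate $\e$ or $\sqrt\e$, according to whether or not a balance condition holds. The scaled limit is attained at the rate $|\Lambda|\e^2$. The gluing can be confined to any domain without causal Killing initial data. The method also shows that vacuum data without Killing initial data are dense on every closed manifold, which answers a question of Beig, Chru\'sciel and Schoen.
\end{abstract}
\maketitle

\section{The subject of this paper}

\subsection{The motivation}
Gralla and Wald \cite{GW} model a small body by a family of space-times which has two limits. One limit is the ambient universe. The other is taken after magnification and is the body itself. Stavrov Allen \cite{SA} constructed initial data with the corresponding limits, assuming constant mean curvature (CMC) and two non-degeneracy conditions on the universe. Hintz \cite{H1} removed the CMC condition and localized the construction, assuming that the universe has no symmetries in a neighborhood of the body.

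These theorems leave out the most familiar compact universes, such as de Sitter space and the flat torus. In this paper we show that no assumption on a compact universe is needed. Symmetries affect only the rate of convergence, and we determine how.

\subsection{The background on initial data}
Let $u=(g,K)$ consist of a Riemannian metric and a symmetric two-tensor on a manifold $M$ without boundary. We call $u$ \emph{vacuum data} with cosmological constant $\Lambda$ if it is smooth and
$$\Phi_\Lambda(u):=\Big(R(g)-|K|_g^2+(\tr_gK)^2-2\Lambda,\ \ 2\big(\mathrm{div}_gK-\dd\,\tr_gK\big)\Big)=0.$$
Let $L_u$ be the linearization of $\Phi_\Lambda$ at $u$. Its formal adjoint acts on pairs $Z=(N,X)$ consisting of a function and a vector field. The solutions of $L_u^*Z=0$ on an open set $U$ are the \emph{Killing initial data} (KIDs) on $U$. They form a vector space $\K(U)$ and correspond to the Killing fields of the space-time development \cite{Mo}. We call a pair $Z$ \emph{causal} if $N\ge|X|_g$ at every point of its domain. The Euclidean data are denoted by $e=(\delta,0)$.

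The bodies we consider are those of \cite{SA}, without the CMC condition.

\begin{defn}
Three-dimensional vacuum data $(M_0,u_0)$, $u_0=(g_0,K_0)$, with zero cosmological constant are \emph{asymptotically Euclidean} (AE) if $M_0$ is the union of a compact set and $n$ ends, each component of $M_0$ contains an end, and each end has coordinates $y\in\R^3$, $|y|>C$, in which
$$|\partial^m(g_0-\delta)|\le c_m|y|^{-1-m},\qquad|\partial^mK_0|\le c_m|y|^{-2-m}\qquad(m\ge0).$$
\end{defn}

For a constant pair $\bar Z=(\bar N,\bar X)$ and a pair of symmetric two-tensors $v=(h,k)$ set
$$\F_a(\bar Z,v)=\int_{|y|=a}\Big(\bar N(\partial_jh_{lj}-\partial_lh_{jj})+2\bar X^j(k_{lj}-k_{mm}\delta_{lj})\Big)\frac{y^l}{a}\,\dd S.$$
The ADM energy $E_i$ and momentum $P_i$ of the $i$-th end are given by
$$16\pi(\bar NE_i+\bar X\cdot P_i)=\lim_{a\to\infty}\F_a(\bar Z,u_0-e).$$

\subsection{The main example}
The following heuristic computation is not used later, but it indicates what to expect. Place a body of mass $\e E$ in a flat torus of volume $V$, and look for data of the form $g=\phi^4\delta$, $K=\frac\tau3g$ with $\tau$ constant. The constraints reduce to $\Delta\phi=\frac{\tau^2}{12}\phi^5$. We want $\phi\approx1+\frac{\e E}{2r}$ near the body and $\phi\approx1$ elsewhere. Integration gives
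$$\tau^2\approx24\pi\e E/V.$$
Thus the torus must expand or contract, at a rate of order $\sqrt\e$. No correction of order $\e$ can accommodate the body. The mass is compensated by the \emph{square} of a larger correction, which solves the linearized constraints.

\subsection{The point-particle limit properties}
Let $(M,u)$ be three-dimensional vacuum data and let $S=\{S_1,\dots,S_n\}$ be a set of $n$ points of $M$. Choose any geodesic normal coordinates $x$ on disjoint balls $|x|<r_*$ around these points. Extend $r=|x|$ to a bounded smooth positive function on $M\smallsetminus S$, with $r\ge r_*$ outside the balls. The manifold $M_\e$ is obtained from $\{r>C\e\}\subseteq M$ and $M_0\smallsetminus\{|y|\ge r_*/\e\}$ by identifying $x=\e y$ in the $i$-th ball and the $i$-th end. It is the $n$-fold connected sum used in \cite{SA}.

A compact subset of $M\smallsetminus S$, or of $M_0$, is a subset of $M_\e$ when $\e$ is small. We may therefore ask whether data $u_\e=(g_\e,K_\e)$ on $M_\e$ have the following properties as $\e\to0$.
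\begin{enumerate}
\item {\bf The ordinary limit.} $u_\e\to u$ smoothly on compact subsets of $M\smallsetminus S$.
\item {\bf The scaled limit.} $(\e^{-2}g_\e,\e^{-1}K_\e)\to u_0$ smoothly on compact subsets of $M_0$.
\item {\bf The uniform estimate with remainder $\eta=\eta(\e)$.} For some $R$ and all $m\ge0$,
\begin{equation}\label{unif}
r^m|\nabla^m(g_\e-g)|_g+r^{m+1}|\nabla^m(K_\e-K)|_g\le C_m\Big(\frac\e r+\eta\Big)\quad\text{on }\{r\ge R\e\}.
\end{equation}
\end{enumerate}
The third property controls the intermediate region which neither limit sees. It plays the role of the uniformity condition of \cite{GW}.

\subsection{The results}
For a pair $Z=(N,X)$ defined near $S$ let
$$\beta(Z)=\sum_{i=1}^n\big(E_i\,N(S_i)+P_i\cdot X(S_i)\big).$$
The rate in the ordinary limit is decided by the following condition.
\begin{description}
\item[{\sc Balance condition}] $\beta(Z)=0$ for every KID $Z$ of $(M,u)$.
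\end{description}
For bodies at rest in the round slice $S^3\subseteq\R^4$ of de Sitter space it reads $\sum E_iS_i=0$. Hintz \cite{H2} found that condition in a different problem, the gluing of black holes at the conformal boundary of de Sitter space.

Here is our main theorem.

\begin{thm}\label{MAIN}
Let $(M,u)$ be any compact three-dimensional vacuum data with cosmological constant $\Lambda$, not necessarily connected. Let $(M_0,u_0)$ be any AE data with $n$ ends, and let $S_1,\dots,S_n\in M$ be distinct. For all small $\e$ there are vacuum data $u_\e$ on $M_\e$, with cosmological constant $\Lambda$, which have the following properties.
\begin{enumerate}
\item The estimate \eqref{unif} holds with $\eta=\sqrt\e$. In particular $\|u_\e-u\|_{C^m(\mathbf K)}=O(\sqrt\e)$ for all $m$ and all compact $\mathbf K\subseteq M\smallsetminus S$.
\item For all $m$, all compact $\mathbf K\subseteq M_0$ and all $\e$ small enough depending on $\mathbf K$,
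$$\big\|(\e^{-2}g_\e,\e^{-1}K_\e)-u_0\big\|_{C^m(\mathbf K)}\le C_{m,\mathbf K}\,|\Lambda|\,\e^2.$$
\item Suppose that $(M,u)$ has no non-zero KIDs, or that the {\sc Balance condition} holds and $E_i>|P_i|$ for all $i$. Then \eqref{unif} holds with $\eta=0$, and the rate in (1) is $O(\e)$.
\end{enumerate}
\end{thm}

By the positive mass theorem (see \cite{BC2}), the inequality $E_i>|P_i|$ fails only for a component of $M_0$ which is a slice of Minkowski space. None of the three rates can be improved.

\begin{thm}\label{SHARP}
In the setting of Theorem \ref{MAIN}, let $u_\e$ be any vacuum data on $M_\e$ with cosmological constant $\Lambda$ which have the scaled limit and satisfy \eqref{unif} with $\eta=\sqrt\e$. There are $c>0$ and a compact $\mathbf K\subseteq M\smallsetminus S$ such that the following hold for small $\e$.
\begin{enumerate}
\item If the {\sc Balance condition} fails, then $\|u_\e-u\|_{C^2(\mathbf K)}\ge c\sqrt\e$.
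\item If \eqref{unif} holds with $\eta=0$ and some $E_i\ne0$, then $\|u_\e-u\|_{C^2(\mathbf K)}\ge c\,\e$.
\end{enumerate}
Moreover, on any fixed closed ball in $M_0$ the $C^2$-distance from $(\e^{-2}g_\e,\e^{-1}K_\e)$ to $u_0$ is at least a positive multiple of $|\Lambda|\e^2$.
\end{thm}

Theorem \ref{MAIN} is the case $U=M$ of a localized statement. Call an open set \emph{admissible} if each of its components either is compact or carries no non-zero causal KID.

\begin{thm}\label{LOCAL}
Let $(M,u)$ be three-dimensional vacuum data, not necessarily compact, and let $U\supseteq S$ be admissible. Then the conclusions of Theorem \ref{MAIN} hold, with the KIDs on $U$ in place of those on $M$, for a family which equals $u$ outside a fixed compact subset of $U$.
\end{thm}

Some condition on $U$ is necessary. If $U$ is a ball in the Euclidean data, the glued data would have zero mass, which the positive mass theorem forbids for a body with curved development. On the other hand, a connected open subset of a slice of subextremal Kerr is admissible as soon as it meets the region between the horizons. Indeed, Killing fields are tangent to the level sets of the Boyer--Lindquist radius, which is a curvature invariant, and these level sets are spacelike there.

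Let us compare these statements with earlier work. The hypotheses of \cite{SA} imply that there are no KIDs \cite[Appendix A]{SA}. The rates obtained there are $\e^{\nu/2}$ and $\e^{1-\nu/2}$ with $\frac32<\nu<2$, and Theorem \ref{MAIN} replaces them by $\e$ and $|\Lambda|\e^2$. The main theorem of \cite{H1} requires $\K(U)=\{0\}$. Kerr backgrounds are also treated in \cite{H1}, by allowing the constraints to fail deep inside the black hole, whereas the data of Theorem \ref{LOCAL} are vacuum everywhere. Two features of these papers are not reproduced here. Our construction does not preserve the CMC condition, as that of \cite{SA} does. We also do not consider the higher dimensions, slower decay and polyhomogeneous expansions of \cite{H1}.

Our last result is a by-product. Beig, Chru\'sciel and Schoen \cite{BCS} proved that KIDs are non-generic on closed manifolds for CMC and near-CMC data, subject to an inequality between $\tr_gK$ and $\Lambda$. They singled out the removal of the CMC condition as the most notable problem left open by their work.

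\begin{thm}\label{GENERIC}
Let $M$ be a closed manifold of dimension $d\ge3$ and let $\Lambda\in\R$. Among the vacuum data on $M$ with cosmological constant $\Lambda$, those without non-zero KIDs are open and dense in the $C^\infty$ topology.
\end{thm}

\subsection{The gluing method}
The construction has three steps.
\begin{itemize}
\item {\bf Solving outwards.} On a small fixed ball around $S_i$ we repair the constraints with an operator which moves errors only away from the body. No obstruction arises. The operator is assembled from the conic operators of Oh and Tataru \cite{OT}, which were applied to the constraints in \cite{MT,MOT}.
\item {\bf Solving modulo KIDs.} Cutting off the local solution leaves an error of order $\e$. We remove it up to a finite-dimensional remainder, as in Corvino--Schoen \cite{CS} and Chru\'sciel--Delay \cite{CD}. Following \cite{MOT,IMOT}, we use Bogovski\u\i's operator for this purpose.
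\item {\bf Cancelling the remainder.} We add a solution of the linearized constraints whose second-order charges cancel the remainder. These are the Taub charges of linearization stability theory \cite{FMM}. The use of the nonlinearity to defeat a cokernel is due, near Minkowski space, to Czimek and Rodnianski \cite{CR}; see also Mao, Oh and Tao \cite{MOT}. The new point is that on any admissible set \emph{every} charge is attained. High-frequency waves carry null energy-momentum \cite{Is}, and this suffices unless there is a causal KID. On a closed manifold a causal KID forces the space-time to split, and the expansion seen in the main example supplies the missing direction.
\end{itemize}

\subsection{The organization of the paper}
After {\sc A List of Notational Conventions} we develop the second and third steps, in {\sc Solving the Constraints Modulo KIDs} and {\sc The Second-Order Charges}. The latter section ends with the proof of Theorem \ref{GENERIC}. The gluing takes place in {\sc The Approximate Data} and {\sc Repairing the Constraints}. The improved rate and the lower bounds are proved in {\sc The Balance Condition}. The splitting argument is in the appendix, {\sc On Causal KIDs}.

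\section{A List of Notational Conventions}
\begin{itemize}
\item The dimension is any $d\ge3$ in Sections \ref{mod:sec} and \ref{charge:sec} and in the appendix, unless stated otherwise. Elsewhere $d=3$. The least integer greater than $d/2$ is $s_0$. The constants in $\cle$ and $O(\cdot)$ do not depend on $\e$.
\medbreak
\item Perturbations of data are written $v=(h,k)$, and values of $\Phi=\Phi_\Lambda$ are written $f=(f_0,f_1)$. We put $Z\cdot f=Nf_0+f_1(X)$. We measure $f$ in $H^s$ and $v$ in $\X^s=H^{s+2}\times H^{s+1}$. The closures of $C_c^\infty(\Omega)$ in these spaces are $H_0^s(\Omega)$ and $\X_0^s(\Omega)$. If $\partial\Omega$ is smooth, they consist of the elements supported in $\bar\Omega$.
\medbreak
\item With $Du=(\partial g,K)$, the constraint map has the coordinate form
\begin{equation}\label{form}
\Phi_\Lambda(u)=\sA(g)\,\partial Du+\sB(g)(Du,Du)-(2\Lambda,0),
\end{equation}
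where $\sA$ and $\sB$ are smooth in $g$. We write $\N_u(v)=\Phi(u+v)-\Phi(u)-L_uv$, and $\Phi_u^{(2)}(v)$ for the quadratic part of $\N_u(v)$. Neither depends on $\Lambda$.
\medbreak
\item On $\R^3$ we rescale by $v^{[\varrho]}(x)=(h(\varrho x),\varrho k(\varrho x))$ and $f^{[\varrho]}(x)=\varrho^2f(\varrho x)$. Then $\Phi_\Lambda(u)^{[\varrho]}=\Phi_{\varrho^2\Lambda}(u^{[\varrho]})$.
\medbreak
\item For a function $\alpha$ of $r$ and $\e$, the statements $v=\OO(\alpha)$ and $f=\OO(\alpha)$ mean that
$$r^m|\partial^mh|+r^{m+1}|\partial^mk|\cle\alpha\qquad\text{and}\qquad r^{m+2}|\partial^mf|\cle\alpha$$
for every $m$. Let $v=\OO(\alpha)$ and $v'=\OO(\alpha')$, with $\alpha,\alpha'$ bounded and $|h|,|h'|$ small. Then \eqref{form} and Taylor's formula give
\begin{equation}\label{taylor}
\N_e(v)=\OO(\alpha^2),\qquad\N_e(v+v')-\N_e(v)-\N_e(v')=\OO(\alpha\alpha').
\end{equation}
\item We fix a smooth $\chi:\R\to[0,1]$ with $\chi=1$ on $(-\infty,1]$ and $\chi=0$ on $[2,\infty)$.
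\medbreak
\item A \emph{regular zero} of a map between finite-dimensional spaces is a zero at which the differential is onto.
\end{itemize}

\section{Solving the Constraints Modulo KIDs}\label{mod:sec}

Results of the kind collected in this section are known; see \cite{CS,CD,MOT,IMOT}. We prove the versions we need. Fix vacuum data $u$ and write $L=L_u$.

The KID equations express $\nabla^2Z$ as a linear function of $(Z,\nabla Z)$ with smooth coefficients \cite[(5.3)--(5.5)]{BCS}. Hence distributional KIDs are smooth, and a KID on a connected set is determined by its $1$-jet at any point. Integration along curves bounds all derivatives of a KID near a smooth boundary or an isolated puncture. So KIDs extend smoothly to such boundaries and across such punctures.

Let $\Omega$ be connected, open and precompact, with smooth or empty boundary. Define $\Pi f\in\K(\Omega)^*$ by
$$\Pi f(Z)=\int_\Omega Z\cdot f\dvol_g,$$
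and choose a linear map $J:\K(\Omega)^*\to C_c^\infty(\Omega)$ with $\Pi J=I$. A non-zero KID cannot vanish on an open set, so the values of $J$ may be supported in any prescribed non-empty open subset of $\Omega$.

\subsection{The linear problem}
In coordinates let $\hat h^{ij}=h^{ij}-(\tr_gh)g^{ij}$, and define $\hat k$ likewise. This substitution is invertible. Up to terms which involve only $h$, $\partial h$ and $k$, and which are absent when $u=e$,
\begin{equation}\label{principal}
Lv=\big(\partial_i\partial_j\hat h^{ij},\ 2g_{jl}\,\partial_i\hat k^{ij}\,\dd x^l\big).
\end{equation}
Suppose that $T^1,\dots,T^d$ are operators with $\partial_iT^i=I$. Given $f$, put $F^j=\frac12g^{jl}(f_1)_l$ and
\begin{equation}\label{algebra}
\hat h^{ij}=T^{(i}T^{j)}f_0,\qquad\hat k^{ij}=T^{(i}F^{j)}+\partial_l\big(B^{ilj}+B^{jli}\big),\qquad B^{lij}=T^lT^{[i}F^{j]}.
\end{equation}
Both tensors are symmetric, and $\partial_i\partial_j\hat h^{ij}=f_0$. Since $\partial_i\partial_lB^{ilj}=\partial_lT^{[l}F^{j]}$ and $\partial_i\partial_lB^{jli}=0$, we also have $\partial_i\hat k^{ij}=F^j$. Thus \eqref{algebra} inverts the right side of \eqref{principal}.

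We use the following properties of Bogovski\u\i's operator \cite[\S3]{CM}. Let a bounded domain in $\R^d$ be star-shaped with respect to a ball, and let $\theta$ be a smooth function of integral one supported in that ball. There are pseudodifferential operators $T^i$ on $\R^d$ of order $-1$ which satisfy $\partial_iT^if=f-\theta\int f$, preserve compactness of support, and preserve support in the closure of the domain.

Cover $\bar\Omega$ by finitely many small coordinate patches whose intersections with $\Omega$ are such domains. Split $f$ by a partition of unity, apply \eqref{algebra} to each piece, multiply by a cut-off equal to one near the closure of the patch, and add. The result is a pseudodifferential operator $G_0$, of order $-2$ in the component $h$ and $-1$ in the component $k$. It preserves support in $\bar\Omega$, and $LG_0-I$ has order $-1$ near $\bar\Omega$.

\begin{prop}\label{linear}
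There is a bounded operator $G:H_0^{s_0}(\Omega)\to\X_0^{s_0}(\Omega)$ with $LG=I-J\Pi$. It has the form $Gf=G_0\varphi+z$, where $\varphi\in H_0^{s_0}(\Omega)$ and $z$ depend linearly and boundedly on $f$, and $z$ lies in a fixed finite-dimensional subspace of $C_c^\infty(\Omega)$. If $f$ is smooth, so is $Gf$.
\end{prop}

\begin{proof}
On $H_0^{s_0}(\Omega)$ the operator $LG_0$ is the identity plus a compact operator. Its range is closed and of finite codimension. The same is therefore true of
$$\mathrm{Im}(LG_0)+L\big(C_c^\infty(\Omega)\big),$$
and this sum is unchanged if $C_c^\infty(\Omega)$ is replaced by a suitable finite-dimensional subspace. A functional which annihilates the sum is a distributional KID on $\Omega$. Conversely, every KID annihilates it, by integration by parts. Hence the sum equals $\ker\Pi$. We obtain $G$ by applying a bounded right inverse of $(\varphi,z)\mapsto L(G_0\varphi+z)$ to $f-J\Pi f$. The last claim follows by bootstrapping in
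$\varphi=f-J\Pi f-Lz-(LG_0-I)\varphi$.
\end{proof}

\subsection{Regularity}
We solve nonlinear equations only at the level $s_0$. The next lemma then gives estimates of every order under a single smallness condition.

\begin{lem}\label{reg}
Let $O'\Subset O$ be open and precompact in a coordinate patch which carries a smooth metric $\mathring g$. Let $G_0$ be a pseudodifferential operator of orders $(-2,-1)$ with compactly supported kernel, such that $\sA(\mathring g)\partial DG_0-I$ has order $-1$ near $\bar O$. There is $\vartheta>0$ with the following property. Suppose that $\tilde u=(\tilde g,\tilde K)$, $z$ and $f$ are smooth on $\bar O$, that $\varphi\in H^{s_0}$, and that $v=(h,k)=G_0\varphi+z$ satisfies
$$\Phi(\tilde u+v)-\Phi(\tilde u)=f,\qquad|\tilde g-\mathring g|+|h|\le\vartheta\qquad\text{on }O.$$
Then $v$ is smooth in $O$, and for every integer $s\ge s_0$
$$\|v\|_{\X^s(O')}\le C\big(\|\varphi\|_{H^{s_0}}+\|z\|_{\X^s(O)}+\|f\|_{H^s(O)}\big).$$
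The constant $C$ is uniform as long as $\|\tilde u\|_{C^{s+2}}$ and the norms on the right stay bounded.
\end{lem}

\begin{proof}
Cutting off the kernel of $G_0$ away from $\bar O\times\bar O$ changes only $z$, so we may work in $\R^d$. The operator $P=\partial DG_0$ has order zero. Put $a=\sA(\tilde g+h)-\sA(\mathring g)$, and choose $\vartheta$ so that $\|a\|_{L^\infty(O)}\|P\|_{L^2\to L^2}\le\frac12$. By \eqref{form} the equation reads
$$\varphi+aP\varphi=f-\sA(\tilde g+h)\partial Dz-\big(\sA(\mathring g)P-I\big)\varphi-F,$$
where $F$ is a smooth function of $(\tilde g,D\tilde u,\partial D\tilde u,h,Dv)$ which vanishes when $(h,Dv)=0$.

Suppose that $\varphi\in H^s_{\mathrm{loc}}(O)$ with $s\ge s_0$. Then $a$ and the right side lie in $H^{s+1}_{\mathrm{loc}}(O)$. Take $\zeta,\zeta'\in C_c^\infty(O)$ with values in $[0,1]$ and $\zeta'=1$ near the support of $\zeta$. Let $\psi=\partial^\gamma(\zeta\varphi)$ with $|\gamma|=s$. The commutators $[\zeta,P]$ and $[\partial^\gamma,P]$ have orders $-1$ and $s-1$. The commutator $[\partial^\gamma,\zeta'a]$ maps $H^s$ to $H^1$, because $s>d/2$. Hence
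$$\psi+\zeta'aP\psi\in H^1.$$
Apply a difference quotient. Its commutators with $P$ and with the Lipschitz function $\zeta'a$ are uniformly bounded on $L^2$. Since $\|\zeta'aP\|_{L^2\to L^2}\le\frac12$, the difference quotients of $\psi$ are bounded in $L^2$. Thus $\varphi\in H^{s+1}_{\mathrm{loc}}(O)$. Once the coefficients are bounded, each estimate in this step is linear in the norms of $\varphi$, $z$ and $f$. Induction on $s$ over shrinking domains completes the proof.
\end{proof}

\subsection{The nonlinear problem}
Fix a precompact, smoothly bounded neighborhood $\Omega'$ of $\bar\Omega$.

\begin{prop}\label{LS}
For small $(p,f)\in\X^{s_0}(\Omega')\times H_0^{s_0}(\Omega)$ there is $\psi\in H_0^{s_0}(\Omega)$, depending smoothly on $(p,f)$, such that
\begin{equation}\label{LSeq}
\Phi(u+p+G\psi)=\Phi(u+p)+f-J\Pi\psi,\qquad\|\psi-f\|\le C\big(\|p\|+\|f\|\big)\|f\|.
\end{equation}
If $p$ and $f$ are smooth, then so is $G\psi$, and $\|G\psi\|_{\X^s}\le C_s\|f\|_{H^s}$ for $s\ge s_0$. The constant $C_s$ is uniform for bounded $\|p\|_{C^{s+2}}$ and $\|f\|_{H^s}$.
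\end{prop}

\begin{proof}
By \eqref{form} the map $(p,\psi)\mapsto\Phi(u+p+G\psi)-\Phi(u+p)+J\Pi\psi$ is smooth near the origin, with values in $H_0^{s_0}(\Omega)$. It vanishes when $\psi=0$, and its $\psi$-derivative at the origin is $LG+J\Pi=I$. The Implicit Function Theorem gives $\psi(p,f)$, with $\psi(p,0)=0$ and $\partial_f\psi(0,0)=I$. This proves \eqref{LSeq}. The remaining claims follow from Lemma \ref{reg}, applied in finitely many patches which cover $\bar\Omega$.
\end{proof}

\section{The Second-Order Charges}\label{charge:sec}

Let $\Z$ be a finite-dimensional space of smooth pairs $(N,X)$ on an open set $U$. For a compactly supported perturbation $v$ define $Q(v)\in\Z^*$ by
$$Q(v)(Z)=\int_UZ\cdot\Phi_u^{(2)}(v)\dvol_g.$$
By \eqref{form} and one integration by parts, $Q$ is the quadratic map of a bilinear map which is bounded on $H^1\times L^2$, for supports in a fixed compact set.

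\subsection{Waves}
For $x\in U$ and a unit vector $\nu$ at $x$ define $q_{x,\nu}\in\Z^*$ by
$$q_{x,\nu}(Z)=-N(x)-g(X(x),\nu).$$

\begin{lem}\label{wave}
Let neighborhoods of $x$ in $U$ and of $q_{x,\nu}$ in $\Z^*$ be given. There are smooth solutions $v_\lambda$ of $Lv_\lambda=0$, supported in a fixed compact subset of the first neighborhood, such that as $\lambda\to\infty$ they tend weakly to zero in $H^1\times L^2$ and $Q(v_\lambda)$ converges to a point of the second.
\end{lem}

\begin{proof}
Work in a small ball $\Omega$ around $x$. Choose a function $\phi$ without critical points and with $\nabla\phi(x)=\nu$. Since $d\ge3$, there is a non-zero symmetric tensor field $a\in C_c^\infty(\Omega)$ with $\tr_ga=0$ and $a(\nabla\phi,\cdot)=0$. Let
$$v_\lambda^0=\Big(\lambda^{-1}\sin(\lambda\phi)\,a,\ \tfrac12|\dd\phi|\cos(\lambda\phi)\,a\Big).$$

We first correct $v_\lambda^0$ to an exact solution. By \eqref{principal} the terms of order $\lambda$ in $Lv_\lambda^0$ vanish. So $Lv_\lambda^0$ is the real part of a finite sum of terms $\lambda^{-j}e^{i\lambda\phi}f_j$, with $j\ge0$ and $f_j\in C_c^\infty(\Omega)$. The symbol of \eqref{principal} at $\dd\phi$ is onto. Adding the real part of a suitable $e^{i\lambda\phi}(\lambda^{-j-2}h_j,\lambda^{-j-1}k_j)$ therefore removes the $j$-th term and creates only terms with larger $j$. After $s_0+1$ steps the error is $O(\lambda^{-1})$ in $H^{s_0}$. It lies in $L(C_c^\infty(\Omega))\subseteq\ker\Pi$, so Proposition \ref{linear} removes it. We obtain a smooth $v_\lambda\in\ker L$, supported in $\bar\Omega$, with $v_\lambda-v_\lambda^0\to0$ in $H^1\times L^2$.

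It remains to compute $\lim Q(v_\lambda^0)$. Up to $O(\lambda^{-1})$, the only terms of $\Phi_u^{(2)}(v_\lambda^0)$ are those of top order in which every derivative falls on the phase. They can be read off from data $(\delta+h,k)$ which depend only on $x^1$, with $h$ and $k$ trace-free and annihilating $\partial_1$. For a metric $(\dd x^1)^2+\gamma(x^1)$ one has
$$R=-\tr(\gamma^{-1}\gamma'')+\tfrac34\tr\big((\gamma^{-1}\gamma')^2\big)-\tfrac14\big(\tr(\gamma^{-1}\gamma')\big)^2,$$
while $\mathrm{div}\,k-\dd\,\tr\,k=-\big(\frac12\langle k,\gamma'\rangle_\gamma+(\tr_\gamma k)'\big)\dd x^1$. Hence
$$\Phi_e^{(2)}(h,k)=\Big(h\cdot h''+\tfrac34|h'|^2-|k|^2,\ \big(2(h\cdot k)'-k\cdot h'\big)\dd x^1\Big).$$
It follows that
$$\Phi_u^{(2)}(v_\lambda^0)=\big(\tfrac12\cos^2\lambda\phi-\sin^2\lambda\phi\big)\,|a|^2|\dd\phi|^2\Big(1,\frac{\dd\phi}{|\dd\phi|}\Big)+O(\lambda^{-1}),$$
and therefore
$$Q(v_\lambda)(Z)\to-\frac14\int|a|^2|\dd\phi|^2\Big(N+\frac{\dd\phi(X)}{|\dd\phi|}\Big)\dvol_g.$$
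Normalize $a$ so that $\int|a|^2|\dd\phi|^2=4$, and take $\Omega$ small.
\end{proof}

\begin{prop}\label{onto}
Let $S\subseteq U$ be finite. Assume one of the following.
\begin{enumerate}
\item $\Z$ has no non-zero causal element.
\item $U$ is a closed connected manifold, $\Z=\K(U)$, and either $d=3$ or $S=\emptyset$.
\end{enumerate}
Then there is a linear map $t\mapsto w_t$ from some $\R^m$ to $\ker L\cap C_c^\infty(U\smallsetminus S)$ such that $t\mapsto Q(w_t)\in\Z^*$ has a regular zero.
\end{prop}

\begin{proof}
If $\Z$ has a non-zero causal element, we are in case (2). Proposition \ref{expand} in the appendix then gives $v_0\in\ker L\cap C_c^\infty(U\smallsetminus S)$ such that $q_0:=Q(v_0)$ is positive on all non-zero causal elements. Otherwise let $v_0=0$ and $q_0=0$.

If $Z$ is not causal, then $q_{x,\nu}(Z)>0$ for some $x\notin S$ and some $\nu$. By compactness of the unit sphere of $\Z$ there are finitely many $q_j=q_{x_j,\nu_j}$, $j\ge1$, such that
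\begin{equation}\label{span}
\max_{j\ge0}q_j(Z)>0\qquad\text{for all }Z\ne0.
\end{equation}
This property survives small changes of the $q_j$. We may thus take the points $x_j$ distinct. We may then replace $q_j$ by $\lim Q(v_{j,\lambda})$, where the $v_{j,\lambda}$ are given by Lemma \ref{wave} and have disjoint supports in $U\smallsetminus S$.

By \eqref{span} and the separation theorem, the convex cone generated by the $q_j$ is all of $\Z^*$. It contains $-\sum q_j$, so $\sum c_jq_j=0$ for some numbers $c_j>0$. The point $t_j=\sqrt{c_j}$ is a regular zero of $t\mapsto\sum t_j^2q_j$.

Now let $w_t=t_0v_0+\sum_{j\ge1}t_jv_{j,\lambda}$. The cross terms in $Q(w_t)$ vanish by disjointness, or tend to zero by weak convergence. So the coefficients of $Q(w_t)$ converge to those of $\sum t_j^2q_j$. By the Implicit Function Theorem a regular zero persists for large $\lambda$.
\end{proof}

\subsection{Cancelling the remainder}
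Regular zeros are used through the following observation.

\begin{lem}\label{brouwer}
Let $q$ be a homogeneous quadratic map between finite-dimensional normed spaces which has a regular zero. There is $c>0$ such that, for every $\lambda>0$, every continuous map $F$ on $\{|t|\le\lambda\}$ with $|F-q|\le c\lambda^2$ has a zero.
\end{lem}

\begin{proof}
By homogeneity we may take $\lambda=1$ and assume that the regular zero lies in the open unit ball. Then $q$ has a continuous right inverse $\sigma$ from some ball $\{|\xi|\le c\}$ into the unit ball. By Brouwer's theorem the map $\xi\mapsto(q-F)(\sigma(\xi))=\xi-F(\sigma(\xi))$ has a fixed point.
\end{proof}

\begin{thm}\label{deform}
Let $d=3$, let $U$ be connected and admissible, let $S\subseteq U$ be finite, and let $\mathbf A\subseteq U\smallsetminus S$ be compact. There is a domain $\Omega$ with $\mathbf A\subseteq\Omega\Subset U\smallsetminus S$ and $\K(\Omega)=\K(U)$ for which the following holds. Let $p_\e$ be smooth on a fixed neighborhood of $\bar\Omega$, let $f_\e$ be smooth and supported in $\mathbf A$, and let both be $O(\e)$ in every $C^m$. Then for small $\e$ there is a smooth $v_\e$, supported in $\bar\Omega$, with
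$$\Phi(u+p_\e+v_\e)=\Phi(u+p_\e)-f_\e,\qquad\|v_\e\|_{C^m}\cle\e+|\Pi f_\e|^{1/2}\quad\text{for all }m.$$
\end{thm}

\begin{proof}
Take $w_t$ from Proposition \ref{onto} with $\Z=\K(U)$. Exhaust $U\smallsetminus S$ by an increasing sequence of connected, precompact, smoothly bounded domains. Restriction of KIDs is injective, so the dimensions of their spaces of KIDs are eventually constant. From then on every KID extends to $U\smallsetminus S$, and hence to $U$. Let $\Omega$ be such a domain which contains $\mathbf A$ and the supports of the $w_t$.

Apply Proposition \ref{LS} with
$$p=p_\e+w_t,\qquad f=-f_\e+\Phi(u+p_\e)-\Phi(u+p_\e+w_t).$$
For $v=w_t+G\psi$ we obtain $\Phi(u+p_\e+v)=\Phi(u+p_\e)-f_\e-J\Pi\psi$. Since $Lw_t=0$, we have
$$f=-f_\e-\Phi_u^{(2)}(w_t)+O(\e|t|+|t|^3)$$
in every $H^s$. The estimate in \eqref{LSeq} now gives
\begin{equation}\label{reduced}
-\Pi\psi=Q(w_t)+\Pi f_\e+O(\e^2+\e|t|+|t|^3).
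\end{equation}
Put $\kappa=\e+|\Pi f_\e|^{1/2}$, which tends to zero. On the ball $|t|\le A\kappa$ the right side of \eqref{reduced} differs from $Q(w_t)$ by at most $C(1+A+A^3\kappa)\kappa^2$. This is less than $cA^2\kappa^2$ if $A$ is fixed large and $\e$ is small. Lemma \ref{brouwer} gives $t=O(\kappa)$ with $\Pi\psi=0$. The bound on $v_\e=w_t+G\psi$ follows from Proposition \ref{LS}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{GENERIC}]
We may assume that $M$ is connected, and we take $\Omega=M$. By Proposition \ref{linear}, vacuum data $u$ have no non-zero KIDs exactly when $L_u:\X^{s_0}\to H^{s_0}$ is onto. This is an open condition.

For density, let $u$ be arbitrary and take $w_t$ from Proposition \ref{onto}(2) with $S=\emptyset$. Define $\psi=\psi(t)$ as in the last proof, with $p_\e=0$ and $f_\e=0$. The data $u_t=u+w_t+G\psi(t)$ are smooth, tend to $u$ in $C^\infty$ as $t\to0$, and satisfy
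$$\Phi(u_t)=JF(t),\qquad F(t):=-\Pi\psi(t)=Q(w_t)+O(|t|^3).$$
As $F$ is smooth, $\lambda^{-2}F(\lambda t)\to Q(w_t)$ locally in $C^1$ when $\lambda\to0$. Hence $F$ has regular zeros $t$ arbitrarily close to the origin.

At such a zero $u_t$ is vacuum. Differentiating $\Phi(u_t)=JF(t)$ shows that the range of $L_{u_t}$ contains the range of $J$. The operator $L_{u_t}G+J\Pi$ is close to the identity, and so it is onto. Therefore $L_{u_t}$ is onto.
\end{proof}

\section{The Approximate Data}

We now work in the setting of Theorem \ref{LOCAL}. We discard the components of $U$ which do not meet $S$. The construction near each $S_i$ is the same, and we omit the index $i$. It involves a large constant $R$ and a small constant $r_0<1$, with $\{r\le r_0\}\subseteq U$, which are fixed in Proposition \ref{neck}.

\subsection{The cosmological constant on the body}
Apply Proposition \ref{LS} to $u_0$ on each component of $M_0\smallsetminus\{|y|\ge4R\}$. Take $p=0$, and let $f$ be $(2\e^2\Lambda,0)$ times a fixed cut-off which equals one off $\{|y|>3R\}$. Let the values of $J$ be supported in $\{3R<|y|<4R\}$. We obtain a smooth perturbation $c_\e$, vanishing for $|y|\ge4R$, with
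\begin{equation}\label{core}
\Phi_{\e^2\Lambda}(u_0+c_\e)=0\ \text{ off }\{|y|>3R\},\qquad\|c_\e\|_{C^m}\cle|\Lambda|\e^2.
\end{equation}
After the metric is multiplied by $\e^2$ and the second fundamental form by $\e$, these data have cosmological constant $\Lambda$. In the coordinates $x=\e y$ they equal $e+b+c$, where
$$b=(u_0-e)^{[1/\e]}=\OO(\e/r),\qquad c=c_\e^{[1/\e]}=\OO(|\Lambda|\e^2).$$

\subsection{Combining the data}
Let $\rho=\e^{2/3}$. We allow an auxiliary smooth perturbation $W$ with
\begin{equation}\label{W}
L_eW=0,\qquad W=\OO(\e/r),\qquad\mathrm{supp}\,W\subseteq\{\rho\le r\le\e^{1/3}\}.
\end{equation}
Until Section \ref{bal:sec} the reader may take $W=0$. The approximate data are the scaled data \eqref{core} on the body, continued to $r<r_0$ by
$$\tilde u=e+b+c+\big(1-\chi(r/\rho)\big)(u-e)+W.$$
We measure their error by the weight
$$\omega(r)=\begin{cases}|\Lambda|r^2&\text{if }r<\rho,\\ \e r^{-1/2}&\text{if }r\ge\rho.\end{cases}$$
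For small $\e$ we have $\omega\le\rho$, and $r^{1/2}\omega(r)$ is non-decreasing.

\begin{prop}\label{error}
The error $\Phi_\Lambda(\tilde u)$ vanishes on the body up to $r=2R\e$, and it is $\OO(\omega)$ for $2R\e\le r<r_0$.
\end{prop}

\begin{proof}
For $r\le\rho$ the claims follow from \eqref{core} and $\Phi_0(e+b)=0$.

Let $r\ge\rho$, so that $c=0$. The term $a=(1-\chi(r/\rho))(u-e)$ is $\OO(r)$. The error $\Phi_\Lambda(e+a)$ vanishes for $r\ge2\rho$, and it is $\OO(\rho)=\OO(\omega)$ for $\rho\le r\le2\rho$. By \eqref{taylor}, $\Phi_0(e+b)=0$ and $L_eW=0$,
$$\Phi_\Lambda(\tilde u)=\Phi_\Lambda(e+a)+\OO\big(\e+\e^2r^{-2}\big).$$
Finally, $\e^2r^{-2}\le\e r^{-1/2}$ when $r\ge\rho$.
\end{proof}

\section{Repairing the Constraints}

\subsection{Weighted spaces and the outward operator}
Let $\An=\{\frac12<|x|<1\}$, and let $B_\varrho$ be the ball $|x|<\varrho$. For fields on $B_{r_0}$ which vanish on $B_{2R\e}$ define
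$$\|f\|_\omega=\sup_{\varrho\le r_0}\frac{\|f^{[\varrho]}\|_{H^2(\An)}}{\omega(\varrho)},\qquad\|v\|_\omega=\sup_{\varrho\le r_0}\frac{\|v^{[\varrho]}\|_{\X^2(\An)}}{\omega(\varrho)}.$$
If $\Lambda=0$ we read $0/0$ as $0$, so that fields of finite norm vanish on $B_\rho$.

\begin{prop}\label{out}
The operator $L_e$ has a right inverse $\Go$ on these spaces, with $\|\Go f\|_\omega\le C\|f\|_\omega$. The constant is independent of $\e$, $R$ and $r_0$.
\end{prop}

\begin{proof}
Choose a finite smooth partition of unity $\theta_j\ge0$ on $\R^3\smallsetminus\{0\}$, homogeneous of degree zero, such that any two vectors in the support of one $\theta_j$ have non-negative inner product. Let
$$Tf=\sum_j\Gamma_j*(\theta_jf),\qquad\Gamma_j(z)=\frac{\theta_j(z)}{\int_{S^2}\theta_j}\,\frac z{|z|^3}.$$
The divergence of $\Gamma_j$ is the Dirac mass, so $\partial_iT^i=I$. If $y$ and $z$ lie in the support of $\theta_j$, then $|y+z|\ge|y|$. Thus \emph{the restriction of $Tf$ to any $B_\varrho$ depends only on the restriction of $f$ to $B_\varrho$}.

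The operator $T$ is bounded on $L^1(B_1)$. Away from the origin it is pseudodifferential of order $-1$, since $\Gamma_j$ is homogeneous of degree $-2$ and smooth for $z\ne0$. For $0<a<a'<1$ it follows that
$$\|Tf\|_{H^{s+1}(a'<|x|<1)}\le C\big(\|f\|_{H^s(a<|x|<1)}+\|f\|_{L^1(B_1)}\big).$$
To see this, split $f$ by a cut-off between the radii $a$ and $a'$. On the inner part the kernel is smooth in $x$, with bounded derivatives. The outer part may be extended across the unit sphere with control of its $H^s$-norm, and the extension does not affect $Tf$ in $B_1$.

Define $\Go$ by \eqref{algebra} with this $T$ and $g=\delta$. Then $L_e\Go=I$ and $(\Go f)^{[\varrho]}=\Go(f^{[\varrho]})$, and $\Go$ preserves vanishing on $B_\varrho$. Applying the last estimate twice gives
$$\|(\Go f)^{[\varrho]}\|_{\X^2(\An)}\le C\big(\|f^{[\varrho]}\|_{H^2(\frac18<|x|<1)}+\|f^{[\varrho]}\|_{L^1(B_1)}\big).$$
Decompose $B_1$ into dyadic annuli and use $\omega(2^{-j}\varrho)\le2^{j/2}\omega(\varrho)$. The right side is at most
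\begin{equation}\label{dyadic}
C\|f\|_\omega\sum_{j\ge0}2^{-j}\omega(2^{-j}\varrho)\le C'\|f\|_\omega\,\omega(\varrho),
\end{equation}
as required.
\end{proof}

\subsection{The solution near the body}

\begin{prop}\label{neck}
There are $R$ and $r_0$, independent of $W$ and of the constants in \eqref{W}, such that for small $\e$ there is a smooth $v$ on $B_{r_0/2}$, vanishing on $B_{2R\e}$, with
$$\Phi_\Lambda(\tilde u+v)=0,\qquad v=\OO\big(\omega(2r)\big).$$
If $W$ depends linearly on a parameter in a bounded subset of $\R^m$ and satisfies \eqref{W} uniformly, then the estimates are uniform and $v$ is continuous in the parameter for the norm $\|\cdot\|_\omega$.
\end{prop}

\begin{proof}
Let $\mathcal R(v)=\Phi(\tilde u+v)-\Phi(\tilde u)-L_ev$. With $v=\Go\varphi$, the equation becomes
\begin{equation}\label{fixed}
\varphi=-\Phi_\Lambda(\tilde u)-\mathcal R(\Go\varphi).
\end{equation}
For $R\e\le\varrho\le r_0$ we have
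$$\|\tilde u^{[\varrho]}-e\|_{C^4(\An)}\le C(R^{-1}+r_0)+o(1)\qquad\text{as }\e\to0.$$
Here $C$ depends only on $u$ and $u_0$, because $c$ and $W$ contribute only to the term $o(1)$. If $\|v\|_\omega$ is bounded independently of $\e$, then $\|v^{[\varrho]}\|_{\X^2(\An)}=O(\rho)$. Since $H^2(\An)$ is an algebra, \eqref{form} gives for such $v$ and $v'$
$$\|\mathcal R(v)-\mathcal R(v')\|_\omega\le\big(C(R^{-1}+r_0)+o(1)\big)\|v-v'\|_\omega.$$
Fix $R$ large and $r_0$ small. By Proposition \ref{error}, $\|\Phi_\Lambda(\tilde u)\|_\omega\le C_1$ for some $C_1$ independent of $\e$. By Proposition \ref{out}, for small $\e$ the right side of \eqref{fixed} is a contraction with constant $\frac12$ of the ball $\|\varphi\|_\omega\le2C_1$. Its fixed point depends continuously on parameters.

For higher regularity let $2R\e\le\varrho\le r_0$ and $O=\{\frac14<|x|<\frac34\}$. Choose $\zeta\in C_c^\infty(\{\frac18<|x|<1\})$ equal to one near $\bar O$, and define $G_0$ by \eqref{algebra} with $\zeta T\zeta$ in place of $T$. On $O$ we have $v^{[\varrho]}=G_0\varphi^{[\varrho]}+z$. The kernel of $T$ is smooth in $x$ off the diagonal, so every derivative of $z$ is bounded by a multiple of $\|\varphi^{[\varrho]}\|_{L^1(B_1)}$.

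Apply Lemma \ref{reg} with $\mathring g=\delta$. Its smallness condition is the same for all $\varrho$, and we include it in the choice of $R$ and $r_0$. By Proposition \ref{error} and \eqref{dyadic}, every derivative of $v^{[\varrho]}$ is $O(\omega(\varrho))$ near $|x|=\frac12$. This is the stated estimate.
\end{proof}

\subsection{The global solution}\label{global:sec}
We can now prove Theorem \ref{LOCAL}, except for the balanced case of part (3). Put $r_1=r_0/8$, and on $\{r\ge R\e\}$ define
$$p_\e=\chi(r/r_1)\,(\tilde u+v-u),\qquad f_\e=\Phi_\Lambda(u+p_\e).$$
Let $\mu(r)=\min\{r,\e r^{-1/2}\}$. For $R\e\le r\le2r_1$ we have $\e\le\mu\le\e/r$, and each of $c$, $\chi(r/\rho)(u-e)$ and $v$ is $\OO(\mu)$. Hence $p_\e=\OO(\e/r)$, and more precisely
\begin{equation}\label{expansion}
p_\e=b+W+\OO(\mu)\qquad\text{for }R\e\le r\le r_1.
\end{equation}
The error $f_\e$ is supported in $\mathbf A=\{r_1\le r\le2r_1\}$ and is $O(\e)$ in every $C^m$.

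Apply Theorem \ref{deform} on each component of $U$, and set
$$u_\e=u+p_\e+v_\e\qquad\text{on }\{r\ge R\e\}.$$
The perturbation $v_\e$ vanishes in a fixed neighborhood of $S$. So $u_\e$ joins the scaled data \eqref{core} smoothly and defines vacuum data on $M_\e$. These equal $u$ outside a fixed compact subset of $U$, and they satisfy \eqref{unif} with
\begin{equation}\label{eta}
\eta=|\Pi f_\e|^{1/2}\cle\sqrt\e.
\end{equation}
This proves part (1), and also part (3) when there are no KIDs.

A compact subset of $M_0$ reaches only radii $r\cle\e$. There the rescaled data are $u_0+c_\e+v^{[\e]}$, and $\omega(2r)\cle|\Lambda|\e^2$. Part (2) follows from \eqref{core} and Proposition \ref{neck}.

\section{The Balance Condition}\label{bal:sec}

Let $Z$ be a smooth pair on $U$ and put $\bar Z_i=Z(S_i)$. Let $p=\OO(1)$ be a perturbation on $U_a=U\cap\{r\ge a\}$ which vanishes outside a compact subset of $U$. Integration by parts gives
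\begin{equation}\label{green}
\int_{U_a}Z\cdot\Phi_\Lambda(u+p)\dvol_g=-\sum_i\F_a(\bar Z_i,p)+\int_{U_a}\big(L_u^*Z\cdot p+Z\cdot\N_u(p)\big)\dvol_g+O(a^2).
\end{equation}
Indeed, the exact boundary integrand differs from that of $\F_a(\bar Z_i,p)$ by $O(|h|+a|\partial h|+a|k|)$, which is bounded.

\subsection{The lower bounds}

\begin{proof}[Proof of Theorem \ref{SHARP}]
Use \eqref{green} with $U=M$, $p=u_\e-u$ and $a=R'\e$, where $R'$ is large. The left side vanishes. By the scaled limit,
$$\e^{-1}\sum_i\F_a(\bar Z_i,p)\to\sum_i\F_{R'}(\bar Z_i,u_0-e)\qquad\text{as }\e\to0,$$
and this limit tends to $16\pi\beta(Z)$ as $R'\to\infty$. By \eqref{unif} we have $r^2|\N_u(p)|\le C(\e^2r^{-2}+\e)$. Thus the integral of $Z\cdot\N_u(p)$ over $a\le r\le\sigma$ is at most $C\e(1/R'+\sigma)$, with $C$ independent of $R'$ and $\sigma$.

For (1), choose a KID with $\beta(Z)\ne0$. Fix $R'$ large and $\sigma$ small, and let $\mathbf K=\{r\ge\sigma\}$. For small $\e$ we obtain
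$$8\pi|\beta(Z)|\,\e\le\Big|\int_{\mathbf K}Z\cdot\N_u(p)\dvol_g\Big|\cle\|p\|^2_{C^2(\mathbf K)}.$$
For (2), choose any smooth $Z$ with $\beta(Z)\ne0$. Now $|L_u^*Z\cdot p|\le C\e r^{-2}$, so this term contributes at most $C\e\sigma$ over $r\le\sigma$. The same argument gives $\e\cle\|p\|_{C^2(\mathbf K)}$.

The last claim holds because $\Phi_0$ equals $(2\e^2\Lambda,0)$ on the rescaled data and vanishes on $u_0$.
\end{proof}

\subsection{The improved rate}
It remains to prove part (3) of Theorems \ref{MAIN} and \ref{LOCAL} when $\beta=0$ on $\K=\K(U)$ and $E_i>|P_i|$ for all $i$. By \eqref{eta} it suffices to choose $W$ so that $\Pi f_\e=0$.

The AE condition allows the angular momentum and center of mass integrals to diverge logarithmically. To compensate for this within the bound $W=\OO(\e/r)$, we spread $W$ over logarithmically many scales.

\medbreak
\underline{\sc The choice of the waves.} Let $\K_1$ be the space of KIDs which vanish at every $S_i$, and let $\K_0$ be a complement of $\K_1$ in $\K$. To $Z=Z_0+Z_1\in\K_0\oplus\K_1$ associate the pair $\hat Z$ on $n$ disjoint copies of $(\An,e)$ which is given on the $i$-th copy by
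$$\hat Z=Z_0(S_i)+x^j\partial_jZ_1(S_i).$$
We claim that $\hat Z$ is causal only if $Z=0$. If $\hat Z$ is causal, averaging its values at $x$ and $-x$ shows that each $Z_0(S_i)$ is causal. Since $E_i>|P_i|$ and $\beta(Z_0)=0$, all $Z_0(S_i)$ vanish, and so $Z_0=0$. Then $\hat Z$ is both odd and causal, so it vanishes. Thus $Z_1$ has zero $1$-jet at each $S_i$, and $Z_1=0$.

We may therefore identify $\K$ with the space of the pairs $\hat Z$, and apply Proposition \ref{onto}(1) to this space. We obtain solutions $w_t=(w_{t,1},\dots,w_{t,n})$ of $L_ew_{t,i}=0$, compactly supported in $\An$, such that the quadratic map $q:\R^m\to\K^*$ given by
$$q(t)(Z)=\sum_i\int_{\An}\hat Z\cdot\Phi_e^{(2)}(w_{t,i})\,\dd x$$
has a regular zero. Put $\ell=\lfloor\frac13\log_2(1/\e)\rfloor$ and $\varrho_j=2^j\rho$. Near $S_i$ let
$$W=\sum_{j=1}^\ell\frac\e{\varrho_j}\,w_{t,i}^{[1/\varrho_j]}.$$
The summands have disjoint supports and $W=\OO(|t|\e/r)$. So \eqref{W} holds uniformly on any ball $|t|\le\lambda$. By Proposition \ref{neck}, $\Pi f_\e$ is a continuous function of $t$ on that ball. Below, the constants $C$ are independent of $\lambda$, while $C_\lambda$ and $O_\lambda$ may depend on it. We take $Z\in\K$ of unit norm.

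\medbreak
\underline{\sc The computation of $\Pi f_\e$.} Integrating $\bar Z_i\cdot\Phi_0(e+b)=0$ over the $i$-th scaled end gives
$$\F_{R\e}(\bar Z_i,b)=16\pi\e\big(E_iN(S_i)+P_i\cdot X(S_i)\big)+\int_{r>R\e}\bar Z_i\cdot\N_e(b)\,\dd x.$$
The part of this integral over $r>r_1$ is $O(\e^2)$. By \eqref{expansion}, $\F_{R\e}(\bar Z_i,p_\e-b)=O_\lambda(\e^2)$. Also $\N_u(p_\e)=O_\lambda(\e^2)$ for $r\ge r_1$. Since $L_u^*Z=0$ and $\beta(Z)=0$, the identity \eqref{green} with $a=R\e$ becomes
\begin{equation}\label{charge}
\Pi f_\e(Z)=\sum_i\int_{R\e<r<r_1}\Big(Z\cdot\N_u(p_\e)\sqrt{\det g}-\bar Z_i\cdot\N_e(b)\Big)\dd x+O_\lambda(\e^2).
\end{equation}
We expand the integrand as
$$\N_u(p_\e)\sqrt{\det g}=\N_e(b)+\Phi_e^{(2)}(W)+\mathcal E_1+\mathcal E_2,$$
where $\mathcal E_1=\N_e(b+W)-\N_e(b)-\N_e(W)$. The term $\mathcal E_1$ is supported in $r\ge\rho$, and
$$r^2|\N_e(b)|\le C\frac{\e^2}{r^2},\qquad r^2|\mathcal E_1|\le C|t|\frac{\e^2}{r^2},\qquad r^2|\mathcal E_2|\le C_\lambda\frac{\e\mu}r.$$
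The first two bounds follow from \eqref{taylor}. The term $\mathcal E_2$ has three sources. Replacing $u$ by $e$ costs $\OO(r\cdot\e^2r^{-2})$. Replacing $p_\e$ by $b+W$ costs $\OO(\mu\,\e/r)$. Replacing $\N_e(W)$ by $\Phi_e^{(2)}(W)$ costs $\OO(\e^3r^{-3})$ on $r\ge\rho$. All three are $\OO(\e\mu/r)$. We also record that
$$\int_0^1\frac{\e\mu}r\,\dd r\cle\e^{5/3},\qquad\int_0^1\e\mu\,\dd r\cle\e^2,\qquad\int_\rho^1\frac{\e^2}{r^2}\,\dd r\le\e^{4/3},\qquad\int_{\e}^1\frac{\e^2}r\,\dd r\cle\ell\e^2.$$

Let $Z\in\K_0$, and write $Z=\bar Z_i+O(r)$ in \eqref{charge}. The two terms $\bar Z_i\cdot\N_e(b)$ cancel. By scaling, the terms $\bar Z_i\cdot\Phi_e^{(2)}(W)$ contribute
$$\sum_{j=1}^\ell\frac{\e^2}{\varrho_j}\,q(t)(Z)=\e^{4/3}(1-2^{-\ell})\,q(t)(Z).$$
The term $\mathcal E_1$ contributes at most $C|t|\e^{4/3}$, and everything else is $O_\lambda(\e^{5/3})$. Therefore
\begin{equation}\label{K0}
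\big|\e^{-4/3}\,\Pi f_\e(Z)-q(t)(Z)\big|\le C|t|+C_\lambda\e^{1/3}\qquad(Z\in\K_0).
\end{equation}

Let $Z\in\K_1$, so that $\bar Z_i=0$ and $Z=x^j\partial_jZ(S_i)+O(r^2)$. Paired with the linear part of $Z$, each of the $\ell$ scales in $\Phi_e^{(2)}(W)$ contributes $\e^2q(t)(Z)$. The terms $\N_e(b)$ and $\mathcal E_1$ contribute at most $C(1+|t|)\ell\e^2$, and everything else is $O_\lambda(\e^2)$. Therefore
\begin{equation}\label{K1}
\big|(\ell\e^2)^{-1}\,\Pi f_\e(Z)-q(t)(Z)\big|\le C(1+|t|)+C_\lambda\ell^{-1}\qquad(Z\in\K_1).
\end{equation}

\medbreak
\underline{\sc The choice of $t$.} Let $F(t)\in\K^*$ equal $\e^{-4/3}\Pi f_\e$ on $\K_0$ and $(\ell\e^2)^{-1}\Pi f_\e$ on $\K_1$. By \eqref{K0} and \eqref{K1},
$$|F-q|\le C(1+\lambda)+C_\lambda\big(\e^{1/3}+\ell^{-1}\big)\qquad\text{on }\{|t|\le\lambda\}.$$
Fix $\lambda$ so large that $C(1+\lambda)\le\frac c2\lambda^2$, with $c$ as in Lemma \ref{brouwer}. For all small $\e$ that lemma gives $t$ with $|t|\le\lambda$ and $\Pi f_\e=0$. With this choice of $W$, the construction of Section \ref{global:sec} satisfies \eqref{unif} with $\eta=0$. The proofs of Theorems \ref{LOCAL} and \ref{MAIN} are complete. \qed

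\medbreak
The inequalities $E_i>|P_i|$ were used only to find the waves. Without them, the same computation with $W=0$ gives $\Pi f_\e=O(\e^{5/3})$ under the {\sc Balance condition}, and hence $\eta=\e^{5/6}$. So for compact $M$ and every AE body, a vacuum family with the scaled limit and with $\eta=o(\sqrt\e)$ exists if and only if the {\sc Balance condition} holds.

\appendix
\section{On Causal KIDs}

Here we prove the statement used in Proposition \ref{onto}. We rely on Galloway's form of the Lorentzian splitting theorem \cite{G89}. It concerns a connected globally hyperbolic space-time with $\mathrm{Ric}(V,V)\ge0$ for all timelike $V$. If such a space-time contains a complete timelike geodesic which maximizes length between any two of its points, then it is isometric to $(\R\times\Sigma,-\dd\tau^2+g_\Sigma)$ with $(\Sigma,g_\Sigma)$ a complete Riemannian manifold. The splitting obtained below is closely related to the result on time-periodic space-times in \cite{G84}.

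\begin{prop}\label{expand}
Let $u$ be vacuum data on a closed connected manifold $M$ of dimension $d\ge3$, and suppose that there is a non-zero causal KID. Then there is a smooth $v_0\in\ker L_u$ with $Q(v_0)(Z)>0$ for every non-zero causal KID $Z$. If $d=3$, then $v_0$ can be chosen to vanish near any given finite set.
\end{prop}

\begin{proof}
\underline{\sc The Killing development.} Let $(N,X)$ be a non-zero causal KID. At a zero of $N$, the inequality $N\ge|X|$ would force the $1$-jet of $(N,X)$ to vanish. Hence $N>0$, and
$$\gamma=-N^2\dd t^2+g_{ij}(\dd x^i+X^i\dd t)(\dd x^j+X^j\dd t)$$
is a Lorentzian metric on $\R\times M$ with Killing field $\partial_t$. The KID equations say that $\gamma$ induces $u$ on $\{t=0\}$ and that $\mathrm{Ric}(\gamma)=\frac{2\Lambda}{d-1}\gamma$; see \cite{BC1}. Causal curves parametrized by $t$ have bounded speed in $M$. So the slices are Cauchy surfaces, and $t$ takes every real value on each inextendible causal curve.

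The divergence of the two-form $\nabla\partial_t^\flat$ is a non-zero multiple of $\mathrm{Ric}(\partial_t,\cdot)$. By Stokes' theorem its flux through the closed hypersurface $\{t=0\}$ vanishes. Thus $\Lambda\int N\dvol_g=0$, and $\Lambda=0$.

\medbreak
\underline{\sc The splitting.} Let $\mathbf n$ be the future unit normal of the slices and let $c=\min N$. An integral curve of $\mathbf n$ from $t=0$ to $t=T$ has length at least $cT$. Join its endpoints by a maximizing unit-speed geodesic $\sigma:[0,l]\to\R\times M$, so that $l\ge cT$.

The positive function $(t\circ\sigma)'$ has integral $T\le l/c$. By the Hardy--Littlewood maximal inequality, its maximal function exceeds $A$ only on a set of measure at most $Cl/(cA)$. For a suitable $A$ independent of $T$, there is therefore a point $s_*\in[l/3,2l/3]$ with
$$|t(\sigma(s))-t(\sigma(s_*))|\le A|s-s_*|\qquad\text{for all }s\in[0,l].$$
Shift the parameter and translate along $\partial_t$, so that $s_*=0$ and $t(\sigma(0))=0$. The vectors $\sigma'(0)$ are then future unit vectors over $\{t=0\}$ with $\dd t(\sigma'(0))\le A$. They lie in a compact set, so a subsequence converges as $T\to\infty$.

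The limiting timelike geodesic satisfies $|t|\le A|s|$ on its maximal interval of existence. As $t$ takes every real value along it, that interval is $\R$. The geodesic is maximizing, by continuity of the Lorentzian distance. The splitting theorem gives $\gamma=-\dd\tau^2+g_\Sigma$, and $g_\Sigma$ is Ricci-flat.

\medbreak
\underline{\sc The expanding perturbation.} Near the compact hypersurface $M=\{t=0\}$ consider, for small $s$, the metrics
$$\gamma_s=-\dd\tau^2+(1+s\tau)^2g_\Sigma.$$
Their Ricci tensors are $(d-1)s^2g_\Sigma$, and so their Einstein tensors are
\begin{equation}\label{einstein}
\mathrm{Ein}(\gamma_s)=s^2\,\mathcal T+O(s^3),\qquad\mathcal T=\tfrac{d-1}2\big(d\cdot\dd\tau^2-(d-2)g_\Sigma\big).
\end{equation}
Let $u_s=u+sv_0+s^2v_1+O(s^3)$ be the data induced on $M$ by $\gamma_s$. For any pair $Z=(N',X')$ put $\xi=N'\mathbf n+X'$. The Gauss and Codazzi equations give
$$Z\cdot\Phi(u_s)=2s^2\,\mathcal T(\mathbf n,\xi)+O(s^3).$$
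Hence $L_uv_0=0$ and $Z\cdot\big(L_uv_1+\Phi_u^{(2)}(v_0)\big)=2\mathcal T(\mathbf n,\xi)$. If $Z$ is a KID, integration yields
$$Q(v_0)(Z)=2\int_M\mathcal T(\mathbf n,\xi)\dvol_g.$$
If $Z$ is also causal and non-zero, then $\dd\tau(\mathbf n)\dd\tau(\xi)$ is positive and at least $|g_\Sigma(\mathbf n,\xi)|$. So the integrand is positive.

Finally, let $d=3$, so that $g_\Sigma$ is flat. In local Euclidean coordinates $z$ on $\Sigma$, the vector field $Y=-\tau z^j\partial_j-\frac12|z|^2\partial_\tau$ satisfies
$$\mathcal L_Y\gamma=-2\tau g_\Sigma=-\partial_s\gamma_s\big|_{s=0}.$$
Choose a compactly supported vector field which has this form near each of the given points, and let $\Psi_s$ be its flow. The metrics $\Psi_s^*\gamma_s$ still satisfy \eqref{einstein}. Using them in place of $\gamma_s$ gives a perturbation $v_0$ which vanishes near those points.
\end{proof}

\begin{thebibliography}{99}

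\bibitem{BC2} R. Beig and P. T. Chru\'sciel, \emph{Killing vectors in asymptotically flat space-times. I. Asymptotically translational Killing vectors and the rigid positive energy theorem}, J. Math. Phys. \textbf{37} (1996).

\bibitem{BC1} R. Beig and P. T. Chru\'sciel, \emph{Killing initial data}, Classical Quantum Gravity \textbf{14} (1997); arXiv:gr-qc/9604040.

\bibitem{BCS} R. Beig, P. T. Chru\'sciel and R. Schoen, \emph{KIDs are non-generic}, Ann. Henri Poincar\'e \textbf{6} (2005); arXiv:gr-qc/0403042.

\bibitem{CD} P. T. Chru\'sciel and E. Delay, \emph{On mapping properties of the general relativistic constraints operator in weighted function spaces, with applications}, M\'em. Soc. Math. Fr. \textbf{94} (2003).

\bibitem{CS} J. Corvino and R. Schoen, \emph{On the asymptotics for the vacuum Einstein constraint equations}, J. Differential Geom. \textbf{73} (2006); arXiv:gr-qc/0301071.

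\bibitem{CM} M. Costabel and A. McIntosh, \emph{On Bogovski\u\i\ and regularized Poincar\'e integral operators for de Rham complexes on Lipschitz domains}, Math. Z. \textbf{265} (2010); arXiv:0808.2614.

\bibitem{CR} S. Czimek and I. Rodnianski, \emph{Obstruction-free gluing for the Einstein equations}, arXiv:2210.09663.

\bibitem{FMM} A. E. Fischer, J. E. Marsden and V. Moncrief, \emph{The structure of the space of solutions of Einstein's equations. I. One Killing field}, Ann. Inst. H. Poincar\'e Sect. A \textbf{33} (1980).

\bibitem{G84} G. J. Galloway, \emph{Splitting theorems for spatially closed space-times}, Comm. Math. Phys. \textbf{96} (1984).

\bibitem{G89} G. J. Galloway, \emph{The Lorentzian splitting theorem without the completeness assumption}, J. Differential Geom. \textbf{29} (1989).

\bibitem{GW} S. E. Gralla and R. M. Wald, \emph{A rigorous derivation of gravitational self-force}, Classical Quantum Gravity \textbf{25} (2008).

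\bibitem{H2} P. Hintz, \emph{Black hole gluing in de Sitter space}, Comm. Partial Differential Equations \textbf{46} (2021); arXiv:2001.10401.

\bibitem{H1} P. Hintz, \emph{Gluing small black holes into initial data sets}, Comm. Math. Phys. \textbf{405} (2024); arXiv:2210.13960.

\bibitem{Is} R. A. Isaacson, \emph{Gravitational radiation in the limit of high frequency. II. Nonlinear terms and the effective stress tensor}, Phys. Rev. \textbf{166} (1968).

\bibitem{IMOT} P. Isett, Y. Mao, S.-J. Oh and Z. Tao, \emph{Integral formulas for under/overdetermined differential operators via recovery on curves and the finite-dimensional cokernel condition I: General theory}, arXiv:2509.04617.

\bibitem{MOT} Y. Mao, S.-J. Oh and Z. Tao, \emph{Initial data gluing in the asymptotically flat regime via solution operators with prescribed support properties}, arXiv:2308.13031.

\bibitem{MT} Y. Mao and Z. Tao, \emph{Localized initial data for Einstein equations}, arXiv:2210.09437.

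\bibitem{Mo} V. Moncrief, \emph{Spacetime symmetries and linearization stability of the Einstein equations. I}, J. Math. Phys. \textbf{16} (1975).

\bibitem{OT} S.-J. Oh and D. Tataru, \emph{The hyperbolic Yang--Mills equation for connections in an arbitrary topological class}, Comm. Math. Phys. \textbf{365} (2019).

\bibitem{SA} I. Stavrov Allen, \emph{A gluing construction regarding point particles in general relativity}, arXiv:0908.1781.

\end{thebibliography}

\end{document}
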